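\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{fact}[equation]{}
\numberwithin{equation}{section}

\newcommand{\w}{\varpi}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cten}{\mathbin{\widehat{\otimes}}}
\newcommand{\dten}{\mathbin{\widehat{\otimes}}^{\mathrm{L}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spa}{\operatorname{Spa}}

\begin{document}

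\title{Derived completion and stable uniformity of Tate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complete Tate ring which is stably uniform, so that the power-bounded elements are bounded in every rational localization of $A$. We prove that all finite \'etale $A$-algebras and all Tate algebras over $A$ are again stably uniform. This settles a question left open in the work of Kedlaya--Liu and Hansen--Kedlaya. The same holds for $A\langle X^{1/p^\infty}\rangle$, and for the affinoid pieces of any flat finitely presented $A$-algebra with geometrically reduced fibres. The proof combines the derived completion of a semi-free DG resolution of a ring of definition with a bound on conductors which is uniform over all discrete valuation rings. We also show that some finiteness is needed: the completed tensor product of two stably uniform $\mathbb{C}_p$-algebras need not be stably uniform.
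\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Throughout, rings are commutative with $1$, and Tate rings are complete. A Tate ring $A$ is \emph{uniform} if its subring $A^\circ$ of power-bounded elements is bounded. It is \emph{stably uniform} if all of its rational localizations are uniform. Stable uniformity is the standard substitute for noetherian hypotheses in the theory of adic spaces. Its role rests on the first part of the following result, due to Buzzard and Verberkmoes \cite{BV} and to Mihara \cite{Mi}. For the second part, see Kedlaya and Liu \cite[Section 2.8]{KL}.

\begin{thm*}
Let $A$ be a Tate ring.
\begin{enumerate}
\item If $A$ is stably uniform, then the structure presheaf of $\Spa(A,A^+)$ is a sheaf, for every ring of integral elements $A^+$.
\item If $A$ is uniform, then so are the Tate algebra $A\langle X\rangle$ and every finite \'etale $A$-algebra.
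\end{enumerate}
\end{thm*}

For geometry over a stably uniform base, one needs (2) with ``stably uniform'' in place of ``uniform''. This is not a formal consequence of (2). A rational subset of a disc or of a finite \'etale cover is usually not pulled back from the base, and uniformity is not inherited by rational localizations \cite{BV,Mi}. The question was left open in \cite{KL}. Hansen and Kedlaya \cite{HK} worked around it by introducing smaller classes of rings, the sousperfectoid and the diamantine ones, which do have these permanence properties. We show that no such restriction is needed.

\begin{thm}\label{thm:intro}
Let $A$ be a stably uniform Tate ring. Then the following Tate rings are stably uniform:
\begin{enumerate}
\item Every finite \'etale $A$-algebra.
\item The rings $A\langle X_1,\dots,X_n\rangle$ and $A\langle X_1^{1/p^\infty},\dots,X_n^{1/p^\infty}\rangle$, for every prime $p$.
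\item The quotient of $A\langle X_1,\dots,X_n\rangle$ by the closure of the ideal generated by $I$, where $I\subseteq A[X_1,\dots,X_n]$ is any finitely generated ideal such that $A[X_1,\dots,X_n]/I$ is flat over $A$ with geometrically reduced fibres.
\end{enumerate}
\end{thm}

This follows from Theorems \ref{thm:flat} and \ref{thm:toric} and Corollary \ref{cor:etale}. We do not treat Huber rings without a topologically nilpotent unit.

Let $A_0$ be a ring of definition and $\w$ a pseudo-uniformizer. A rational localization of any of the rings above involves only finitely many elements of $A$. It therefore has the form $(A_0\cten_R E)[1/\w]$, where $R\subseteq A_0$ is a finitely generated ring and $E$ is an $R$-algebra. The difficulty is that $E$ is flat only after inverting $\w$. One can make it flat by blowing up $R$. However, the functor $A_0\cten_R-$ is not exact, so information about the charts of the blow-up cannot be glued directly.

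Here we use the main idea of Shaul's paper \cite{Sh}: to complete a non-noetherian ring, first replace it by a semi-free DG-ring over a noetherian ring, where the ideal of definition is weakly proregular, and complete that instead. The resulting derived functor does preserve the \v{C}ech complex of the blow-up, up to bounded torsion. For stably uniform $A$, it also agrees with the ordinary functor on each chart, again up to bounded torsion. This reduces the problem to flat $E$. There the issue is to bound the power-bounded elements, that is, to bound the conductor of $A^\circ\otimes_R E$ in its integral closure. We show that it is enough to do this with $A^\circ$ replaced by a discrete valuation ring, provided that the bound is the same for all such rings, and we prove that such bounds exist.

Section 1 fixes notation and recalls flattening. Section 2 compares the derived completed tensor product with the ordinary one. Section 3, which is independent of Section 2, contains the bounds on conductors. The two are combined in Section 4. In Section 5 we deduce the statements on finite \'etale and smooth morphisms, and give an example showing that Theorem \ref{thm:intro} does not extend to arbitrary completed tensor products.

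\subsection*{}

We close with some comments on earlier work. Theorem \ref{thm:intro}(2) of the present paper and its finite \'etale counterpart were known for sousperfectoid rings, and the cases of finite \'etale algebras and ordinary Tate algebras were known for diamantine rings \cite{HK}. Nakazato and Shimomoto \cite{NS} studied uniformity of finite \'etale algebras over incomplete Tate rings. Birkbeck and Torzewski \cite{BT} recently constructed uniform Tate rings which are sheafy, together with all their Tate algebras, but are not stably uniform. So stable uniformity cannot be deduced from uniformity and sheafiness.

Derived rational localizations were developed by Bambozzi and Kremnizer \cite{BK} and by Andreychev \cite{An}. Proposition \ref{prop:rational} is an integral form of their comparison with ordinary rational localizations, and Lemma \ref{lem:laurent} is the Gauss lemma argument of \cite[Section 2.8]{KL}. We include proofs of both. The use of flattening in rigid geometry goes back to Raynaud, see \cite{BL}. The inputs to Section 3 are the Brian\c{c}on--Skoda theorem of Lipman and Sathaye \cite{LS} and the reduced fibre theorem of Bosch, L\"utkebohmert and Raynaud \cite{BLR}. The latter is needed only for part (3) of Theorem \ref{thm:intro} and its consequences.

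\section{Preliminaries}

Every ring comes with a distinguished element $\w$, and homomorphisms preserve it. The words torsion, torsion-free and complete always refer to $\w$. Complexes are indexed cohomologically.

\subsection{Completion and bounded torsion}

For a module $M$, let $M_{\tf}$ be its image in $M[1/\w]$, and let $\Lambda(M)=\varprojlim_n M/\w^nM$. We apply both functors to complexes termwise. The functor $\Lambda$ preserves surjections. If $M$ is torsion-free, then $\Lambda(M)$ is torsion-free and complete, and $M/\w^nM=\Lambda(M)/\w^n\Lambda(M)$ for all $n$. Hence in this case
\begin{equation}\label{eqn:lattice}
M[1/\w]/M \;\cong\; \Lambda(M)[1/\w]/\Lambda(M).
\end{equation}

For an $R$-algebra $D$ and an $R$-module $M$, put
\[
D\cten_R M:=\Lambda\big((D\otimes_R M)_{\tf}\big).
\]
If $S$ is an $R$-algebra, a homomorphism from $D\cten_R S$ to a complete torsion-free ring is the same as a pair of homomorphisms from $D$ and $S$ which agree on $R$. It follows that for homomorphisms $R\to R'\to S$ we have
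\begin{equation}\label{eqn:trans}
(D\cten_R R')\cten_{R'}S=D\cten_R S.
\end{equation}

\begin{dfn}
A complex $Q$ is \emph{negligible} if each $\HH^i(Q)$ is killed by a power of $\w$, which may depend on $i$. A morphism of complexes is a \emph{quasi-isogeny} if its cone is negligible.
\end{dfn}

Equivalently, the kernel and the cokernel of each induced map on cohomology are killed by a power of $\w$. Quasi-isogenies have the two out of three property.

\begin{lem}\label{lem:isog}
Let $u$ be a morphism between complexes of torsion-free $R$-modules.
\begin{enumerate}
\item If $u$ is a quasi-isogeny, then so is $\Lambda(u)$.
\item If $\Lambda(u)$ is a quasi-isogeny and $F$ is a bounded complex of flat $R$-modules, then $\Lambda(u\otimes_R F)$ is a quasi-isogeny.
\item If $u$ is a quasi-isogeny between bounded complexes and $P$ is a non-positive complex of free $R$-modules, then $\Lambda(P\otimes_R u)$ is a quasi-isogeny.
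\end{enumerate}
\end{lem}
\begin{proof}
Let $Q$ be the cone of $u$. It is a complex of torsion-free modules.

(1) Suppose $\w^{c_i}$ kills $\HH^i(Q)$. The exact sequence $0\to Q\xrightarrow{\w^n}Q\to Q/\w^nQ\to 0$ shows that $\w^{c_i+c_{i+1}}$ kills $\HH^i(Q/\w^nQ)$ for all $n$. The claim now follows from the exact sequence
\[
0\to {\varprojlim}^1\, \HH^{i-1}(Q/\w^nQ)\to \HH^i(\Lambda(Q))\to \varprojlim \HH^i(Q/\w^nQ)\to 0.
\]

(2) Filtering $F$ by its brutal truncations, we may assume that it is a single flat module. The map $Q\otimes_RF\to\Lambda(Q)\otimes_RF$ is bijective modulo every $\w^n$, so it induces an isomorphism on completions. By flatness, $\Lambda(Q)\otimes_RF$ is a negligible complex of torsion-free modules. Now apply (1).

(3) The functor $P\otimes_R-$ is exact and preserves quasi-isomorphisms. So $P\otimes_RQ$ has a finite filtration whose quotients are quasi-isomorphic to shifts of the complexes $P\otimes_R\HH^i(Q)$. Thus it is negligible. Its terms are torsion-free, so (1) applies.
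\end{proof}

\subsection{Tate rings and rational localizations}

For a torsion-free ring $D$, let
\[
\TT(D):=\Lambda(D)[1/\w].
\]
This is a Tate ring with ring of definition $\Lambda(D)$ and pseudo-uniformizer $\w$. Every Tate ring $A$ equals $\TT(A_0)$, for a ring of definition $A_0$ containing a pseudo-uniformizer $\w$.

\begin{fact}\label{fact:rational}
A \emph{rational datum} in a torsion-free ring $D$ consists of elements $g$ and $\ff=(f_0,\dots,f_r)$ of $D$, such that $f_0=\w^N$ for some $N$. Let $D[\ff/g]$ be the $D$-subalgebra of $D[1/g]$ generated by the elements $f_i/g$. It is torsion-free, and $D[\ff/g][1/\w]=D[1/\w][1/g]$. Hence for every torsion-free $D$-algebra $D'$ we have
\[
(D'\otimes_D D[\ff/g])_{\tf}=D'[\ff/g].
\]
The rational localizations of $\TT(D)$ are exactly the rings $\TT(D[\ff/g])$, where $(g,\ff)$ runs over the rational data in $D$. This is because completion does not change the rational subsets of an adic spectrum \cite[Proposition 3.9]{Hu1}; see \cite[Section 1]{Hu2} for the rings attached to them. In particular, stable uniformity does not depend on a ring of integral elements.
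\end{fact}

For a torsion-free ring $D$, we write $D^\nu$ for the integral closure of $D$ in $D[1/\w]$.

\begin{lem}\label{lem:criterion}
Let $D$ be torsion-free. Then $\TT(D)$ is uniform if and only if $\w^cD^\nu\subseteq D$ for some $c$.
\end{lem}
\begin{proof}
Elements of $D^\nu$ are power-bounded in $\TT(D)$. So if $\w^c\TT(D)^\circ\subseteq\Lambda(D)$, then $\w^cD^\nu\subseteq D$ by (\ref{eqn:lattice}).

Conversely, suppose that $\w^cD^\nu\subseteq D$, and let $b\in\TT(D)^\circ$. By (\ref{eqn:lattice}), $b$ is congruent modulo $\Lambda(D)$ to the image of some $b'\in D[1/\w]$. This image is power-bounded, so the image of $\w b'$ is topologically nilpotent. By (\ref{eqn:lattice}) again, some positive power of $\w b'$ lies in $D$. Hence $\w b'\in D^\nu$, and $\w^{c+1}b\in\Lambda(D)$.
\end{proof}

If $A$ is uniform, then $A^\circ$ is a ring of definition, and it is integrally closed in $A$. It is also reduced, because a nilpotent element lies in $\w^nA^\circ$ for all $n$.

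\subsection{Flattening}

\begin{fact}\label{fact:flatten}
Let $R$ be a torsion-free noetherian ring. Let $S$ be a torsion-free finitely generated $R$-algebra such that $S[1/\w]$ is flat over $R[1/\w]$. The theorem of Raynaud and Gruson \cite[Premi\`ere partie, Th\'eor\`eme 5.2.2]{RG} gives an ideal
\[
\fa=(a_0,\dots,a_m)\subseteq R,\qquad a_0=\w^N,
\]
such that the blow-up of $\Spec S$ along $\fa S$, which is the strict transform of $\Spec S$, is flat over the blow-up of $\Spec R$ along $\fa$.

For a non-empty subset $J\subseteq\{0,\dots,m\}$, let $a_J=\prod_{j\in J}a_j$, and let $\ff_J$ list all products of $|J|$ of the elements $a_i$, beginning with $\w^{N|J|}$. Then $(a_J,\ff_J)$ is a rational datum. Put
\[
R_J:=R[\ff_J/a_J],\qquad S_J:=S[\ff_J/a_J].
\]
These are the coordinate rings of the intersections of the standard charts of the two blow-ups. So $S_J$ is flat over $R_J$. We write $R_i,S_i$ when $J=\{i\}$.

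Let $\check{C}$ be the alternating \v{C}ech complex, with $\check{C}^q=\bigoplus_{|J|=q+1}S_J$. The blow-up is proper over the noetherian ring $S$, and is an isomorphism after inverting $\w$. Hence the cone of $S\to\check{C}$ has finitely generated torsion cohomology. So $S\to\check{C}$ is a quasi-isogeny between bounded complexes of torsion-free modules.
\end{fact}

\section{The derived completed tensor product}

In this section we fix a stably uniform Tate ring $A=\TT(A_0)$ with $A_0$ a ring of definition, a torsion-free noetherian ring $R$, and a homomorphism $R\to A_0$. We also fix a semi-free DG-ring resolution $R\to\tilde{A}\to A_0$, as in \cite[Section 1.1]{Sh}. In particular, $\tilde{A}$ is a non-positive complex of free $R$-modules, and $\tilde{A}\to A_0$ is a surjective quasi-isomorphism.

\begin{dfn}
For a bounded complex $M$ of torsion-free $R$-modules, let
\[
A_0\dten_RM:=\Lambda(\tilde{A}\otimes_RM),
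\]
and let $\varepsilon_M:A_0\dten_RM\to A_0\cten_RM$ be the natural map. We call $M$ \emph{classical} if $\varepsilon_M$ is a quasi-isogeny.
\end{dfn}

\begin{rem}
Let $S$ be a torsion-free $R$-algebra. Then $\tilde{A}\otimes_RS$ is semi-free over $S$, and $\w$ is a non-zero-divisor in its degree zero part. So it is a weakly proregular DG-ring in the sense of \cite[Definition 2.1]{Sh}. By \cite[Theorem 4.8]{Sh}, $A_0\dten_RS$ is the derived completion of the DG-ring $A_0\otimes^{\mathrm{L}}_RS$. The properties of this construction which we need are those in Lemma \ref{lem:isog}.
\end{rem}

Let $R'$ be a torsion-free $R$-algebra, and put $A_0'=A_0\cten_RR'$. There is a natural map
\begin{equation}\label{eqn:u}
u:\tilde{A}\otimes_RR'\to A_0'
\end{equation}
of complexes of torsion-free $R'$-modules, and $\Lambda(u)=\varepsilon_{R'}$.

\begin{lem}\label{lem:flat}
If $R'$ is classical, then every flat $R'$-algebra $F$ is classical, and $A_0\cten_RF=\Lambda(A_0'\otimes_{R'}F)$.
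\end{lem}
\begin{proof}
The ring $A_0'\otimes_{R'}F$ is torsion-free, so the formula follows from (\ref{eqn:trans}). Hence $\varepsilon_F=\Lambda(u\otimes_{R'}F)$, and Lemma \ref{lem:isog}(2) applies.
\end{proof}

\begin{lem}\label{lem:laurent}
Let $D$ be a torsion-free ring, and let $\ell=vX-v'\in D[X]$, where one of $v,v'$ equals $\w^N$. Assume that $D$ is noetherian, or that $\TT(D)$ is uniform. Then the natural map from the complex $D[X]\xrightarrow{\ell}D[X]$, placed in degrees $-1,0$, to $(D[X]/(\ell))_{\tf}$ is a quasi-isogeny.
\end{lem}
\begin{proof}
One coefficient of $\ell$ is invertible in $D[1/\w]$, so $\ell$ is a non-zero-divisor. It remains to show that the torsion submodule of $D[X]/(\ell)$ is killed by a power of $\w$. This is clear if $D$ is noetherian.

Otherwise, choose $c$ with $\w^cD^\nu\subseteq D$, using Lemma \ref{lem:criterion}. A torsion class is represented by $y=\ell h\in D[X]$, with $h\in D[1/\w][X]$. By Kronecker's theorem \cite[Theorem III.3.3]{LQ}, the product of a coefficient of $\ell$ and a coefficient of $h$ is integral over the ring generated by the coefficients of $\ell h$. Hence $\w^{N+c}h\in D[X]$, and $\w^{N+c}y\in\ell D[X]$.
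\end{proof}

\begin{prop}\label{prop:rational}
For every rational datum $(g,\ff)$ in $R$, the $R$-algebra $R[\ff/g]$ is classical.
\end{prop}
\begin{proof}
The algebra $R$ is classical by Lemma \ref{lem:isog}(1). We adjoin $f_0/g,\dots,f_r/g$ one at a time. Each step has the form
\[
R'\to R''=(R'[X]/(\ell))_{\tf}.
\]
In the first step $\ell=gX-\w^N$. In the step which adjoins $f_j/g$, with $j\ge1$, we take $\ell=\w^NX-f_j\cdot(f_0/g)$.

Assume that $R'$ is classical. By (\ref{fact:rational}), $A_0'[1/\w]$ is either $A$ or a rational localization of $A$, so it is uniform. Let $P=\tilde{A}\otimes_RR'$, and let $F$ be the complex $R'[X]\xrightarrow{\ell}R'[X]$. Using (\ref{eqn:trans}) and the map (\ref{eqn:u}), we get a commutative diagram
\[
\xymatrix{
\Lambda(P\otimes_{R'}F)\ar[r]\ar[d] & \Lambda(P\otimes_{R'}R'')=A_0\dten_RR''\ar[d]^{\varepsilon_{R''}}\\
\Lambda(A_0'\otimes_{R'}F)\ar[r] & \Lambda\big((A_0'[X]/(\ell))_{\tf}\big)=A_0\cten_RR''.
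}
\]
The top map is a quasi-isogeny by Lemma \ref{lem:laurent} for the noetherian ring $R'$ and Lemma \ref{lem:isog}(3). The left map is one by Lemma \ref{lem:isog}(2). The bottom map is one by Lemma \ref{lem:laurent} for $A_0'$ and Lemma \ref{lem:isog}(1). Hence $R''$ is classical.
\end{proof}

The next result will allow us to test boundedness on the charts of a flattening.

\begin{thm}\label{thm:descent}
Let $S$, $\fa$ and $S_J$ be as in (\ref{fact:flatten}). Let $E$ be a flat $S$-algebra, and put $E_J=S_J\otimes_SE$. Then $E$ is classical, and there is an integer $k$ with the following property. If the image of an element $b\in(A_0\cten_RE)[1/\w]$ in $(A_0\cten_RE_i)[1/\w]$ lies in $A_0\cten_RE_i$ for $i=0,\dots,m$, then $\w^kb\in A_0\cten_RE$.
\end{thm}
\begin{proof}
Let $M=\check{C}\otimes_SE$. By flatness, $E\to M$ is a quasi-isogeny between bounded complexes of torsion-free modules. Put $B_0=A_0\cten_RE$ and $B^\bullet=A_0\cten_RM$, and consider the commutative diagram
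\[
\xymatrix{
A_0\dten_RE\ar[r]\ar[d]_{\varepsilon_E} & A_0\dten_RM\ar[d]^{\varepsilon_M}\\
B_0\ar[r] & B^\bullet.
}
\]
The top map is a quasi-isogeny by Lemma \ref{lem:isog}(3). Each $E_J$ is flat over $R_J$, so it is classical by Proposition \ref{prop:rational} and Lemma \ref{lem:flat}. Filtering $M$ by the \v{C}ech degree, we see that $\varepsilon_M$ is a quasi-isogeny. Hence so is the composite $A_0\dten_RE\to B^\bullet$.

The source of this composite lies in degrees $\le0$, and its target lies in degrees $\ge0$. So for $i<0$ the module $\HH^i(A_0\dten_RE)$ is killed by a power of $\w$. Moreover, the kernel and the cokernel of the composite
\[
\HH^0(A_0\dten_RE)\to B_0\to\HH^0(B^\bullet)
\]
are killed by some $\w^k$. The first of these two maps is surjective, since $\tilde{A}^0\to A_0$ is surjective and $\Lambda$ preserves surjections. Hence both maps have kernels killed by $\w^k$. It follows that $E$ is classical. Since $B_0$ is torsion-free, it also follows that the second map is injective.

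Let $b$ be as in the statement, and let $\beta\in B^0=\bigoplus_iA_0\cten_RE_i$ be its image. The differential of $\beta$ vanishes after inverting $\w$, and $B^1$ is torsion-free. So $\beta\in\HH^0(B^\bullet)$. Then $\w^k\beta$ is the image of an element of $B_0$, and by injectivity this element is $\w^kb$.
\end{proof}

\section{Uniform bounds for conductors}

\begin{dfn}
A \emph{test ring} for a ring $R$ is a discrete valuation ring $V$ with a homomorphism $R\to V$, such that $\w$ is a non-zero element of the maximal ideal of $V$. For an $R$-algebra $E$, put $E_V=(V\otimes_RE)_{\tf}$. We say that $E$ has \emph{conductor at most $c$} over $R$ if
\[
\w^c(E_V)^\nu\subseteq E_V
\]
for every test ring $V$. We say that $E$ has \emph{bounded conductor} over $R$ if this holds for some $c$.
\end{dfn}

\begin{fact}\label{fact:extend}
A homomorphism $V\to V'$ of test rings is injective and local, hence faithfully flat. So $E_{V'}=V'\otimes_VE_V$, and the map $E_V[1/\w]/E_V\to E_{V'}[1/\w]/E_{V'}$ is injective. Thus the required inclusion for $V'$ implies the one for $V$, with the same $c$.
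\end{fact}

For flat algebras, a bound over test rings gives the same bound over much larger rings.

\begin{prop}\label{prop:test}
Let $R$ be a finitely generated ring, and let $E$ be a flat $R$-algebra with conductor at most $c$. Let $D$ be a reduced torsion-free $R$-algebra such that $D^\nu=D$. Then
\[
\w^c(D\otimes_RE)^\nu\subseteq D\otimes_RE.
\]
\end{prop}
\begin{proof}
Let $D_1\subseteq D$ be a finitely generated $R$-subalgebra. It is a reduced ring of finite type over $\mathbb{Z}$, so its integral closure in its total ring of fractions is finite over it. Hence $D_1^\nu$ is again a finitely generated subalgebra of $D$. So $D$ is a filtered union of finitely generated subalgebras $D_1$ with $D_1^\nu=D_1$. An element of $(D\otimes_RE)^\nu$, together with an equation of integral dependence for it, comes from one of these. We may therefore assume that $D$ is noetherian.

Let $b\in(D\otimes_RE)^\nu$, and write $\w^cb=e/\w^n$ with $e\in D\otimes_RE$ and $n\ge1$. Let $\fp$ be an associated prime of $D/\w^nD$, and put $V=D_\fp$. We claim that $V$ is a test ring. There is $z\in\w^{-n}V$ with $z\notin V$ and $z\fp V\subseteq V$. The $V$-module $\fp V$ is finitely generated, and it contains the non-zero-divisor $\w$. So if $z\fp V\subseteq\fp V$, then $z$ is integral over $V$, which contradicts $V^\nu=V$. Hence $z\fp V=V$. Thus $\fp V$ is generated by a non-zero-divisor, and $V$ is a discrete valuation ring.

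Since $E$ is flat, $E_V=V\otimes_RE$. By hypothesis, the image of $e$ lies in $\w^n(V\otimes_RE)$. Now the map
\[
D/\w^nD\to\prod_{\fp}D_\fp/\w^nD_\fp
\]
is injective, where $\fp$ runs over the finitely many associated primes of $D/\w^nD$. It remains injective after tensoring with $E$. Hence $e\in\w^n(D\otimes_RE)$.
\end{proof}

We now give three sources of algebras with bounded conductor.

\begin{prop}\label{prop:etale}
Let $S$ be a finitely generated $R$-algebra such that $S[1/\w]$ is \'etale over $R[1/\w]$. Then $S$ has bounded conductor over $R$.
\end{prop}
\begin{proof}
Let $e\in(S\otimes_RS)[1/\w]$ be the idempotent which defines the diagonal. Choose $c$ such that $\w^ce=\sum_js_j\otimes t_j$ with $s_j,t_j\in S$. Let $V$ be a test ring, with uniformizer $\pi$ and fraction field $K$. By (\ref{fact:extend}), we may assume that $V$ is complete.

The $K$-algebra $S_V[1/\w]$ is finite \'etale. As $S_V$ is torsion-free, elements which are linearly independent modulo $\pi$ are linearly independent over $K$. So $S_V/\pi S_V$ is finite dimensional. Since $V$ is henselian, $S_V=S'\times S''$, where $S'$ is finite over $V$ and $\pi$ is invertible in $S''$. Only $S'$ needs to be considered. Let $L=S'[1/\w]$. Every $y\in L$ satisfies
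\[
\w^cy=\sum_j\operatorname{Tr}_{L/K}(ys_j)\,t_j,
\]
as one sees after splitting $L$ over an algebraic closure of $K$. If $y$ is integral over $S'$, then each $ys_j$ is integral over $V$, so the traces lie in $V$. Hence $\w^cy\in S'$.
\end{proof}

For a group $\Gamma$ with $\mathbb{Z}\subseteq\Gamma\subseteq\mathbb{Q}$, let $\Gamma_+$ be its monoid of non-negative elements. We write $R[\Gamma_+^n]$ for the monoid algebra. It is the filtered union of the polynomial rings $R[X_1^{1/d},\dots,X_n^{1/d}]$, where $1/d\in\Gamma$, and it is a free module over each of them.

\begin{prop}\label{prop:BS}
Let $R$ be torsion-free, and let $g$ and $\ff=(\w^N,f_1,\dots,f_r)$ be a rational datum in $R[\Gamma_+^n]$. Then $E=R[\Gamma_+^n][\ff/g]$ has conductor at most $N(r+1)$ over $R$.
\end{prop}
\begin{proof}
Let $V$ be a test ring, so that $E_V=V[\Gamma_+^n][\ff/g]$. We may assume that the image of $g$ in $V[\Gamma_+^n]$ is non-zero, since otherwise $E_V=0$. Let $b\in(E_V)^\nu$. Then $b\in P[\ff/g]^\nu$ for a suitable polynomial ring $P=V[X_1^{1/d},\dots,X_n^{1/d}]$ containing the datum. The ring $P$ is a regular domain. In particular $P[1/g]$ is normal, so $b\in P[1/g]$.

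Let $\fb\subseteq P$ be the ideal generated by the $r+2$ elements $g,f_0,\dots,f_r$. Then $P[\ff/g]$ is the increasing union of the modules $g^{-s}\fb^s$. Choose an equation $b^h+c_1b^{h-1}+\dots+c_h=0$ over $P[\ff/g]$. Choose $s\ge r+2$ such that $x=g^sb$ lies in $P$, and $g^sc_j\in\fb^s$ for all $j$. Multiplying the equation by $g^{sh}$, we see that $x$ lies in the integral closure of the ideal $\fb^s$.

The Brian\c{c}on--Skoda theorem \cite{LS}, \cite[Theorem 13.3.3]{HS} states that if an ideal $\fb$ of a regular ring is generated by $l$ elements, then the integral closure of $\fb^s$ is contained in $\fb^{s-l+1}$ for all $s\ge l$. So $x\in\fb^{s-r-1}$, and $g^{r+1}b\in P[\ff/g]$. Finally, $g$ divides $\w^N$ in $P[\ff/g]$.
\end{proof}

The third source uses the reduced fibre theorem \cite[Theorem 2.1$'$]{BLR}, in the following form.

\begin{fact}\label{fact:BLR}
Let $R$ be a noetherian ring, let $U\subseteq\Spec R$ be a dense open subset, and let $\mathcal{X}\to\Spec R$ be flat and of finite type, with geometrically reduced fibres over $U$. Then there are morphisms $\mathcal{Z}\to\Spec R$ and $\mathcal{Y}\to\mathcal{X}\times_R\mathcal{Z}$ such that:
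\begin{enumerate}
\item $\mathcal{Z}\to\Spec R$ is a finite composite of flat surjective morphisms of finite type and of blow-ups whose centres are disjoint from the preimage of $U$.
\item $\mathcal{Y}\to\mathcal{X}\times_R\mathcal{Z}$ is finite, and is an isomorphism over $U$.
\item $\mathcal{Y}\to\mathcal{Z}$ is flat with geometrically reduced fibres.
\end{enumerate}
\end{fact}

\begin{prop}\label{prop:reduced}
Let $R$ and $S$ be as in (\ref{fact:flatten}), and assume that the fibres of $R[1/\w]\to S[1/\w]$ are geometrically reduced. Then $S$ has bounded conductor over $R$.
\end{prop}
\begin{proof}
In a test ring $V$, some $a_i$ generates $\fa V$. Then $V$ is a test ring for $R_i$, and $S_V=(S_i)_V$. As there are finitely many $i$, we may assume that $S$ is flat over $R$.

Apply (\ref{fact:BLR}) to $\mathcal{X}=\Spec S$ and $U=\Spec R[1/\w]$. The cokernel of the map from the structure sheaf of $\mathcal{X}\times_R\mathcal{Z}$ to the direct image of $\mathcal{O}_{\mathcal{Y}}$ is coherent, and it vanishes over $U$. So it is killed by some $\w^c$.

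Let $V$ be a test ring. We claim that after extending $V$, the map $\Spec V\to\Spec R$ lifts to $\mathcal{Z}$. It lifts through a blow-up as in (\ref{fact:BLR})(1) by the valuative criterion of properness. To lift it through a flat surjective morphism of finite type, pull that morphism back to $V$, and take the local ring at a point of the closed fibre. Its quotient by a minimal prime is a noetherian local domain which dominates $V$, by flatness. This domain is in turn dominated by a discrete valuation ring. This proves the claim. By (\ref{fact:extend}), we may assume that the lift exists for $V$ itself.

Write $\mathcal{Y}\times_{\mathcal{Z}}\Spec V=\Spec S'$. Then $S'$ is flat over $V$, and
\[
\w^cS'\subseteq S_V\subseteq S'\subseteq S_V[1/\w].
\]
Moreover, $S'/\pi S'$ is reduced, where $\pi$ is a uniformizer of $V$. If $y\in S'$ and $y/\pi^j$ is integral over $S'$, with $j\ge1$, then $y$ is nilpotent modulo $\pi$, so $y\in\pi S'$. By induction on $j$ we get $(S')^\nu=S'$. Hence $\w^c(S_V)^\nu\subseteq\w^cS'\subseteq S_V$.
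\end{proof}

\section{Permanence of stable uniformity}

In this section $A=\TT(A_0)$ is a stably uniform Tate ring, with ring of definition $A_0$.

\begin{lem}\label{lem:key}
Let $R\subseteq A_0$ be a finitely generated subring containing $\w$. Let $S$ be a torsion-free finitely generated $R$-algebra such that $S[1/\w]$ is flat over $R[1/\w]$. Let $E$ be a flat $S$-algebra which has bounded conductor over $R$. Then $B=(A_0\cten_RE)[1/\w]$ is uniform.
\end{lem}
\begin{proof}
We use the notation of Theorem \ref{thm:descent}. Fix $i$, and put
\[
A_{i,0}=A_0\cten_RR_i,\qquad A_i=A_{i,0}[1/\w],\qquad B_i=(A_0\cten_RE_i)[1/\w].
\]
The ring $A_i$ is a rational localization of $A$, so it is uniform. Choose $h$ with $\w^hA_i^\circ\subseteq A_{i,0}$.

The $R_i$-algebra $E_i$ is flat, and $E_i=(R_i\otimes_RE)_{\tf}$. So $(E_i)_V=E_V$ for every test ring $V$ for $R_i$. Hence $E_i$ has conductor at most $c$ over $R_i$, for some $c$. We apply Proposition \ref{prop:test} with $D=A_i^\circ$. By flatness, $A_{i,0}\otimes_{R_i}E_i$ is a subring of $A_i^\circ\otimes_{R_i}E_i$, and we obtain
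\[
\w^{h+c}(A_{i,0}\otimes_{R_i}E_i)^\nu\subseteq\w^h(A_i^\circ\otimes_{R_i}E_i)\subseteq A_{i,0}\otimes_{R_i}E_i.
\]
By (\ref{eqn:trans}) we have $B_i=\TT(A_{i,0}\otimes_{R_i}E_i)$. So $B_i$ is uniform, by Lemma \ref{lem:criterion}.

Choose $j$ such that $\w^jB_i^\circ\subseteq A_0\cten_RE_i$ for all $i$. The maps $B\to B_i$ send $B^\circ$ into $B_i^\circ$. Hence Theorem \ref{thm:descent} gives $\w^{j+k}B^\circ\subseteq A_0\cten_RE$.
\end{proof}

Let $C$ be a finitely presented $A$-algebra, and let $\mathbf{t}=(t_1,\dots,t_n)$ be a sequence which generates it. We write
\[
C\langle\mathbf{t}\rangle:=\TT(A_0[\mathbf{t}]),
\]
where $A_0[\mathbf{t}]\subseteq C$ is the subalgebra generated by $\mathbf{t}$. If $C=A[X_1,\dots,X_n]/I$ and $t_i$ is the class of $X_i$, then $C\langle\mathbf{t}\rangle$ is the quotient of $A\langle X_1,\dots,X_n\rangle$ by the closure of the ideal generated by $I$.

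\begin{thm}\label{thm:flat}
Let $A$ be a stably uniform Tate ring, and let $C$ be a flat finitely presented $A$-algebra with geometrically reduced fibres. Then $C\langle\mathbf{t}\rangle$ is stably uniform, for every finite generating sequence $\mathbf{t}$.
\end{thm}
\begin{proof}
By (\ref{fact:rational}), every rational localization of $C\langle\mathbf{t}\rangle$ has the form $C[1/g]\langle\mathbf{t},\ff/g\rangle$, for a rational datum in $A_0[\mathbf{t}]$. The sequence $(\mathbf{t},\ff/g)$ generates $C[1/g]$, because $f_0=\w^N$. Since $C[1/g]$ satisfies the same hypotheses as $C$, it is enough to show that $C\langle\mathbf{t}\rangle$ is uniform.

The ring $A$ is the filtered union of the rings $R[1/\w]$, where $R\subseteq A_0$ is finitely generated and contains $\w$. For large $R$ we have $C=A\otimes_{R[1/\w]}C_R$, where $C_R$ is an $R[1/\w]$-algebra generated by a sequence which maps to $\mathbf{t}$. After enlarging $R$, we may assume that $C_R$ is flat over $R[1/\w]$ \cite[11.2.6]{EGA}. We may also assume that it has geometrically reduced fibres, since this is a constructible condition on the base \cite[9.7.7 and 8.3.4]{EGA}.

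Let $S\subseteq C_R$ be the $R$-subalgebra generated by that sequence. Then $S$ is torsion-free, $S[1/\w]=C_R$, and $(A_0\otimes_RS)_{\tf}=A_0[\mathbf{t}]$. By Proposition \ref{prop:reduced}, $S$ has bounded conductor over $R$. The result follows from Lemma \ref{lem:key} with $E=S$.
\end{proof}

If $C$ is \'etale, then so is $C[1/g]$, and $C_R$ can be chosen \'etale \cite[17.7.8]{EGA}. In this case Proposition \ref{prop:etale} can be used in place of Proposition \ref{prop:reduced}.

\begin{thm}\label{thm:toric}
Let $A$ be a stably uniform Tate ring, and let $\Gamma$ be a group with $\mathbb{Z}\subseteq\Gamma\subseteq\mathbb{Q}$. Then $\TT(A_0[\Gamma_+^n])$ is stably uniform. In particular, $A\langle X_1,\dots,X_n\rangle$ and $A\langle X_1^{1/p^\infty},\dots,X_n^{1/p^\infty}\rangle$ are stably uniform.
\end{thm}
\begin{proof}
Let $(g,\ff)$ be a rational datum in $A_0[\Gamma_+^n]$. It lies in $P=R[X_1^{1/d},\dots,X_n^{1/d}]$, for some finitely generated $R\subseteq A_0$ containing $\w$ and some $d$ with $1/d\in\Gamma$. Put
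\[
S=P[\ff/g],\qquad E=S\otimes_PR[\Gamma_+^n]=R[\Gamma_+^n][\ff/g].
\]
Then $S[1/\w]=P[1/\w][1/g]$ is flat over $R[1/\w]$, and $E$ is a free $S$-module. By Proposition \ref{prop:BS}, $E$ has bounded conductor over $R$. Since $(A_0\otimes_RE)_{\tf}=A_0[\Gamma_+^n][\ff/g]$, Lemma \ref{lem:key} shows that the rational localization defined by $(g,\ff)$ is uniform. The last assertion is the case $\Gamma=\mathbb{Z}$ or $\Gamma=\mathbb{Z}[1/p]$.
\end{proof}

\section{Applications}

\subsection{Finite \'etale and smooth morphisms}

A finite \'etale algebra over a Tate ring is given its canonical topology as a finitely generated projective module.

\begin{cor}\label{cor:etale}
A finite \'etale algebra $C$ over a stably uniform Tate ring $A$ is stably uniform.
\end{cor}
\begin{proof}
Choose generators $1,t_1,\dots,t_n$ of the $A$-module $C$. After multiplying the $t_i$ by a large power of $\w$, the module $A_0+\sum_iA_0t_i$ is a ring, so it equals $A_0[\mathbf{t}]$. It defines the canonical topology. The module $C$ is complete in this topology, being a direct summand of a finite free module. Hence $C=C\langle\mathbf{t}\rangle$, and Theorem \ref{thm:flat} applies.
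\end{proof}

This completes the proof of Theorem \ref{thm:intro}.

Call a morphism of Tate Huber pairs \emph{standard smooth} if it is a finite composite of rational localizations, finite \'etale morphisms, and morphisms $(A,A^+)\to(A\langle X\rangle,A^+\langle X\rangle)$. Call a morphism of analytic adic spaces \emph{smooth} if it has this form locally on the source and the target. An adic space is \emph{locally stably uniform} if it is covered by adic spectra of stably uniform Tate rings.

\begin{cor}
Let $\mathcal{Y}\to\mathcal{X}$ be a smooth morphism of analytic adic spaces, and let $\mathcal{X}'\to\mathcal{X}$ be any morphism with $\mathcal{X}'$ locally stably uniform. Then the fibre product $\mathcal{Y}\times_{\mathcal{X}}\mathcal{X}'$ exists in the category of adic spaces, and it is locally stably uniform.
\end{cor}
\begin{proof}
By gluing, we may assume that $\mathcal{Y}\to\mathcal{X}$ comes from a standard smooth morphism of pairs, and that $\mathcal{X}'=\Spa(A',A'^+)$ with $A'$ stably uniform. Each of the three kinds of morphisms is preserved by pushouts of complete Tate Huber pairs. So the pushout is standard smooth over $(A',A'^+)$. It is stably uniform by Theorem \ref{thm:toric} and Corollary \ref{cor:etale}. Its adic spectrum is therefore an adic space \cite{BV,Mi}, and it represents the fibre product.
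\end{proof}

\begin{rem}
Theorem \ref{thm:flat} also applies to degenerating families. For example, $A\langle X,Y\rangle/(Y^2-X^3-aX-b)$ is stably uniform for all $a,b\in A^\circ$. Neither hypothesis on $C$ can be omitted. Indeed, let $K$ be a nonarchimedean field. The non-uniform ring $K[X]/(X^2)$ is flat over $K$, and it has geometrically reduced fibres over $K\langle X\rangle$.
\end{rem}

\subsection{Completed tensor products}

The last result shows that finiteness cannot simply be dropped, even over an algebraically closed field.

\begin{thm}
There are stably uniform Banach $\mathbb{C}_p$-algebras $A$ and $B$, with $B$ perfectoid, such that $A\cten_{\mathbb{C}_p}B$ is not stably uniform.
\end{thm}
\begin{proof}
Let $K=\mathbb{C}_p$ and $\w=p$. Choose $b_1,b_2,\ldots\in K^\circ$ with distinct residue classes. Let $P=K^\circ[Y]$, and let $D$ be the $P$-algebra with basis $1,z_1,z_2,\ldots$ and multiplication
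\[
z_n^2=(Y-b_n)^nz_n,\qquad z_nz_{n'}=0\quad(n\ne n').
\]
Put $A=\TT(D)$. Let $B_0=\prod_{n\ge1}K^\circ$ and $B=\TT(B_0)$. The algebra $B$ is perfectoid, so it is stably uniform \cite[Theorem 6.3]{Sc}.

We first show that $A$ is stably uniform. Let $\chi_0:D\to P$ be the $P$-algebra map which kills all $z_n$. Let $\chi_n:D\to P$ send $z_n$ to $(Y-b_n)^n$ and kill the other $z_{n'}$. Let $D_m\subseteq D$ be the subalgebra generated over $P$ by $z_1,\dots,z_m$. The maps $\chi_0,\dots,\chi_m$ show that $D_m[1/p]$ is reduced. So $\TT(D_m)$ and $\TT(P)$ are stably uniform, by Theorem \ref{thm:flat} over the base $K$.

Let $(g,\ff)$ be a rational datum in $D$, and put $P'=P[\chi_0(\ff)/\chi_0(g)]$. The spectral seminorm of the affinoid algebra $\TT(P')$ is the maximum of finitely many multiplicative seminorms \cite[Section 2.4]{Be}. For each of these, $|Y-b_n|=1$ for all but at most one $n$. Choose $m$ such that the datum lies in $D_m$, and such that $|Y-b_n|=1$ for all of these seminorms whenever $n>m$. Then
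\[
D[\ff/g]=D_m[\ff/g]\oplus\bigoplus_{n>m}P'z_n.
\]
Let $y=y_0+\sum_{n>m}y_nz_n$ lie in $D[\ff/g]^\nu$. Projecting to the first summand gives $y_0\in D_m[\ff/g]^\nu$. For $n>m$ we have
\[
(Y-b_n)^ny_n=\chi_n(y)-\chi_0(y)\in(P')^\nu.
\]
So $y_n$ has spectral seminorm at most $1$, and $py_n$ is power-bounded in $\TT(P')$. The rings $\TT(D_m[\ff/g])$ and $\TT(P')$ are uniform. By (\ref{eqn:lattice}), there is $c$, independent of $y$, with $p^cy\in D[\ff/g]$. Hence $A$ is stably uniform, by Lemma \ref{lem:criterion}.

Now $A\cten_KB=\TT(D\otimes_{K^\circ}B_0)$. Let $b=(b_n)_n\in B_0$, and consider the rational datum $g=p$, $\ff=(p,Y-b)$. Writing $X=(Y-b)/p$, we have
\[
D':=(D\otimes_{K^\circ}B_0)[\ff/g]=B_0[X]\oplus\bigoplus_{n\ge1}B_0[X]z_n.
\]
Let $e_n\in B_0$ be the idempotent of the $n$-th factor, and put $y=p^{-n}e_nz_n$. Since $e_n(Y-b_n)=pe_nX$, we have $y^2=X^ny$. So $y\in(D')^\nu$, whereas $p^{n-1}y\notin D'$. As $n$ is arbitrary, Lemma \ref{lem:criterion} shows that the rational localization $\TT(D')$ is not uniform.
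\end{proof}

\begin{thebibliography}{EGA}

\bibitem[An]{An}
G.~Andreychev, \emph{Pseudocoherent and perfect complexes and vector bundles on analytic adic spaces}, arXiv:2105.12591.

\bibitem[BK]{BK}
F.~Bambozzi and K.~Kremnizer, \emph{On the sheafyness property of spectra of Banach rings}, arXiv:2009.13926.

\bibitem[Be]{Be}
V.~G.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[BT]{BT}
C.~Birkbeck and A.~Torzewski, \emph{Uniform sheafy Tate rings that are not stably uniform}, preprint.

\bibitem[BL]{BL}
S.~Bosch and W.~L\"utkebohmert, \emph{Formal and rigid geometry II. Flattening techniques}, Math. Ann. 296 (1993), 403--429.

\bibitem[BLR]{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. 119 (1995), 361--398.

\bibitem[BV]{BV}
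K.~Buzzard and A.~Verberkmoes, \emph{Stably uniform affinoids are sheafy}, J. Reine Angew. Math. 740 (2018), 25--39.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES 28 (1966) and 32 (1967).

\bibitem[HK]{HK}
D.~Hansen and K.~S.~Kedlaya, \emph{Sheafiness criteria for Huber rings}, preprint.

\bibitem[Hu1]{Hu1}
R.~Huber, \emph{Continuous valuations}, Math. Z. 212 (1993), 455--477.

\bibitem[Hu2]{Hu2}
R.~Huber, \emph{A generalization of formal schemes and rigid analytic varieties}, Math. Z. 217 (1994), 513--551.

\bibitem[HS]{HS}
C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge Univ. Press, 2006.

\bibitem[KL]{KL}
K.~S.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem[LS]{LS}
J.~Lipman and A.~Sathaye, \emph{Jacobian ideals and a theorem of Brian\c{c}on--Skoda}, Michigan Math. J. 28 (1981), 199--222.

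\bibitem[LQ]{LQ}
H.~Lombardi and C.~Quitt\'e, \emph{Commutative algebra: constructive methods}, Springer, 2015.

\bibitem[Mi]{Mi}
T.~Mihara, \emph{On Tate's acyclicity and uniformity of Berkovich spectra and adic spectra}, Israel J. Math. 216 (2016), 61--105.

\bibitem[NS]{NS}
K.~Nakazato and K.~Shimomoto, \emph{Finite \'etale extension of Tate rings and decompletion of perfectoid algebras}, arXiv:2002.03511.

\bibitem[RG]{RG}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[Sc]{Sc}
P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012), 245--313.

\bibitem[Sh]{Sh}
L.~Shaul, \emph{Completion and torsion over commutative DG rings}, Israel J. Math. 232 (2019), 531--588.

\end{thebibliography}

\end{document}
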